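\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\Met}{\mathrm{Met}}
\newcommand{\BMet}{\mathrm{BMet}}
\newcommand{\CPM}{\mathrm{CPM}}
\newcommand{\GH}{d_{\mathrm{GH}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\St}{St}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

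\title[One ball determines the topology]{One Ball in the Moduli Space of Metrics Determines the Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be metrizable spaces, and give their spaces $\mathrm{Met}(X)$ and $\mathrm{Met}(Y)$ of compatible metrics the supremum distance. We prove that $X$ and $Y$ are homeomorphic as soon as a closed ball in $\mathrm{Met}(X)$ and a closed ball in $\mathrm{Met}(Y)$, both of radius $R$, have Gromov--Hausdorff distance at most $R/250$. The centers and the radius are arbitrary. We also prove that every isometry between components of these spaces is induced by a homeomorphism, and that every correspondence of distortion $\varepsilon$ between components lies within $2\varepsilon$ of such an isometry. This extends Shanks' theorem of 1944 from compact spaces to all metrizable spaces. The rigidity fails for large multiplicative errors: the spaces of continuous pseudometrics on uncountable zero-dimensional compact metrizable spaces are all bi-Lipschitz equivalent.
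\end{abstract}

\maketitle

\section{Introduction}

For a metrizable space $X$, let $\Met(X)$ be the set of metrics that induce its topology, and let $\BMet(X)$ consist of the bounded ones. Both lie in the set $\CPM(X)$ of continuous pseudometrics and carry the distance
\[
\norm{d-e}=\sup_{x,x'\in X}\abs{d(x,x')-e(x,x')}\in[0,\infty].
\]
The classes of metrics at finite distance from each other are the components of $\Met(X)$. One of them is $\BMet(X)$.

A basic problem is to determine how much of $X$ can be read from $\Met(X)$. By work of Koshino \cite{KoBorel} and of Ishiki and Uda \cite{IU}, $\Met(X)$ is completely metrizable exactly when $X$ is $\sigma$-compact. Ishiki \cite{IsBorel} showed that this is also equivalent to Borelness of $\Met(X)$ in $\CPM(X)$. The topology of $\Met(X)$ cannot determine $X$, however, since $\Met(X)$ is homeomorphic to $\ell_2$ for every infinite compact $X$ \cite{KoTop}.

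The distance carries more information. In 1944, Shanks \cite{Sh} proved that compact metrizable spaces with isometric spaces of metrics are homeomorphic. For general metrizable spaces, Koshino \cite{KoIso} proved that an isometry $\BMet(X)\to\BMet(Y)$ is induced by a homeomorphism under an additional hypothesis. The isometry must preserve, in both directions, either the metrics that attain their diameter at exactly one pair or those that attain it only within a compact set. He also treated unit spheres when $X$ and $Y$ are compact \cite{KoSphere}. To our knowledge, it has remained open whether Shanks' theorem holds without compactness, and no result of this kind was available for unbounded metrics or for small balls.

We show that compactness is unnecessary, and that an approximate copy of any one ball already determines $X$. Write $\B(d,R)$ for the closed ball with center $d$ and radius $R$ in a space of compatible metrics. Our main result (Theorem~\ref{thm:gap}) states that, for all metrizable spaces $X$ and $Y$, all $d\in\Met(X)$ and $e\in\Met(Y)$, and all $R>0$,
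\[
\GH\bigl(\B(d,R),\B(e,R)\bigr)\le\frac{R}{250}
\quad\Longrightarrow\quad
X\text{ and }Y\text{ are homeomorphic}.
\]
Here $\GH$ is the Gromov--Hausdorff distance. The left-hand distance never exceeds $R$, so the bound is optimal up to the numerical factor.

We also determine the isometries. Every isometry from a component of $\Met(X)$ onto a component of $\Met(Y)$ is induced by a homeomorphism (Corollary~\ref{cor:BS}). In particular, the additional hypothesis in \cite{KoIso} always holds. More generally, a correspondence of distortion $\eps$ between components lies within $2\eps$ of such an isometry (Theorem~\ref{thm:global}). Isometries between connected open subsets are all induced by homeomorphisms if and only if $X$ is connected (Theorem~\ref{thm:connected}).

Quasi-isometries between components determine $X$ when their multiplicative constant is close to $1$ (Theorem~\ref{thm:qi}). Some restriction on this constant is necessary: the bi-Lipschitz type of $\CPM(X)$ is the same for all uncountable zero-dimensional compact metrizable spaces (Corollary~\ref{cor:milutin}).

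These statements have models in Banach space theory. Dutrieux and Kalton \cite{DK} proved that compact spaces $K$ and $L$ are homeomorphic if the unit balls of $C(K)$ and $C(L)$ have Gromov--Hausdorff distance less than $1/16$; see \cite{GP,Go,Ja} for related nonlinear Banach--Stone theorems. Theorems~\ref{thm:connected} and~\ref{thm:global} correspond to Mankiewicz's extension theorem \cite{Ma} and to the stability theorem of Omladi\v{c} and \v{S}emrl \cite{OS}. Those results do not apply directly here. A pseudometric cannot in general be changed near one pair without being changed elsewhere. If $X$ is not discrete, then $\CPM(X)$ has empty interior even among the continuous symmetric functions vanishing on the diagonal.

As in Koshino's proof \cite{KoIso}, we use peak functions to match two-point subsets of $X$ with two-point subsets of $Y$, and then use the triangle inequality to pass to points. Three further ingredients are needed. First, we construct both positive and negative peaks around an arbitrary pseudometric, since a local isometry may reverse signs. Second, we transfer peaks from $X$ to $Y$ and back. This produces a sequence of pairs in $Y$ along which all test functions have small oscillation, and such a sequence converges without any compactness assumption. Third, a small ball need only detect the triangles that have a short side, and we show that the triangles at a single nonisolated point suffice to recover the whole space.

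\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:pre} fixes the terminology and contains the convergence criterion for pairs and the construction of peaks. In Section~\ref{sec:local}, we recover $X$ from a ball and describe local isometries. Section~\ref{sec:global} treats isometries and quasi-isometries between components and ends with the bi-Lipschitz examples.

\medskip
\noindent\textbf{Conventions and notation.}
The letters $X$ and $Y$ always denote nonempty metrizable spaces. Isometries are surjective. The symbol $\norm{\cdot}$ denotes the supremum norm, and $\card(A)$ is the cardinality of $A$. Sequences are indexed by positive integers. A bijection is $\lambda$-bi-Lipschitz if both it and its inverse are $\lambda$-Lipschitz. We have not tried to optimize the numerical constants.

\section{Preliminaries}\label{sec:pre}

We regard a pseudometric as a function of two-point sets. After fixing notation, we show how such functions detect convergence and triangles, and we construct perturbations of a pseudometric that peak at a given pair.

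\subsection{Components and correspondences}

Components were introduced in \cite{IsExt}. We also need translates of balls in the ambient space $\CPM(X)$. This space is complete, because a uniform limit of continuous pseudometrics is a continuous pseudometric.

\begin{definition}
For $d\in\CPM(X)$ and $r>0$, put
\begin{align*}
\fP(d)&=\{p\in\CPM(X)\mid\norm{p-d}<\infty\},\\
K(d)&=\{p-d\mid p\in\fP(d)\},\\
K(d,r)&=\{f\in K(d)\mid\norm f\le r\}.
\end{align*}
For $d\in\Met(X)$, the \emph{component} of $d$ is $\fC(d)=\fP(d)\cap\Met(X)$, and $\B(d,r)=\{p\in\Met(X)\mid\norm{p-d}\le r\}$.
\end{definition}

\begin{lemma}\label{lem:dense}
Let $d\in\Met(X)$. The closures of $\B(d,r)$ and $\fC(d)$ in $\CPM(X)$ are $d+K(d,r)$ and $\fP(d)$, respectively.
\end{lemma}

\begin{proof}
Let $p\in\fP(d)$ and $0<t\le1$. The pseudometric $(1-t)p+td$ is continuous and dominates $td$, so it is a compatible metric. Its distance from $d$ is at most $\norm{p-d}$, and it tends to $p$ as $t\to0$.
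\end{proof}

Let $(M,u)$ and $(M',u')$ be metric spaces. The \emph{distortion} of a relation $\cC\subseteq M\times M'$ is
\[
\dis\cC=\sup\{\abs{u(p,p')-u'(q,q')}\mid(p,q),(p',q')\in\cC\}.
\]
The relation is a \emph{correspondence} if it projects onto both factors. The distance $\GH(M,M')$ is half the infimum of the distortions of all correspondences \cite[Theorem~7.3.25]{BBI}. It does not change when a space is replaced by a dense subset.

\subsection{Spaces of pairs}

Let $[X]^2$ be the set of two-point subsets of $X$, which we call \emph{pairs}. For a symmetric function $f$ on $X^2$ and $a=\{x,x'\}$, write $f(a)=f(x,x')$. For a pseudometric $\rho$ on $X$, put
\[
\widehat\rho(\{z,z'\},\{x,x'\})=\min\{\rho(z,x)+\rho(z',x'),\ \rho(z,x')+\rho(z',x)\}.
\]
If $\rho\in\Met(X)$, then $\widehat\rho$ is a metric on $[X]^2$. Its topology does not depend on $\rho$, since $a_n\to\{x,x'\}$ means that we can write $a_n=\{x_n,x_n'\}$ with $x_n\to x$ and $x_n'\to x'$. In particular, $\{x_n,z\}\to\{x,z\}$ in $[X]^2$ implies $x_n\to x$.

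The \emph{star} $\St(x)$ is the set of pairs containing $x$. A \emph{triangle} is the set of the three pairs contained in a three-point set. We use the following elementary fact: a family of pairs, any two of which meet, either is a triangle or has a common point. Indeed, if it contains $\{u,v\}$, $\{u,w\}$ and a pair missing $u$, then that pair is $\{v,w\}$, and no fourth pair meets all three.

A \emph{test pseudometric} on $X$ is a function $\delta(x,x')=\abs{\varphi(x)-\varphi(x')}$, where $\varphi\colon X\to[0,1]$ is continuous. Note that $s\delta\in K(d,s)$ for all $d\in\CPM(X)$ and $s>0$. The values of $\varphi$ on a finite set can be prescribed. Hence
\begin{equation}\label{eq:separate}
a\ne a'\quad\Longrightarrow\quad\delta(a)=1\text{ and }\delta(a')=0\text{ for some test pseudometric }\delta.
\end{equation}

The next lemma replaces compactness in our arguments.

\begin{lemma}\label{lem:converge}
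A sequence $(b_n)$ in $[Y]^2$ converges if it has the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $\limsup_n\delta(b_n)-\liminf_n\delta(b_n)<1$ for every test pseudometric $\delta$.
\item\label{S2} $\liminf_n\abs{g(b_n)}>0$ for some continuous symmetric function $g$ on $Y^2$ that vanishes on the diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties pass to subsequences. Write $b_n=\{y_n,z_n\}$, and suppose that some subsequence of $(y_n)$ has no cluster point. Passing to a further subsequence, we may assume that the $y_n$ are distinct and have no cluster point.

If $(z_n)$ has a cluster point $z$, we may assume that $z_n\to z$. After discarding finitely many terms, the compact set $C=\{z\}\cup\{z_n\mid n\ge1\}$ contains no $y_n$. If $(z_n)$ has no cluster point, then each point lies in only finitely many $b_n$. In that case we may assume that the $b_n$ are disjoint, and we put $C=\{z_n\mid n\ge1\}$. In both cases, $\{y_{2n}\mid n\ge1\}$ and $C\cup\{y_{2n-1}\mid n\ge1\}$ are disjoint closed sets. Urysohn's lemma gives a test pseudometric with $\delta(b_{2n})=1$ and $\delta(b_{2n-1})=0$, contrary to \ref{S1}.

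The same argument applies to $(z_n)$. Thus every subsequence of $((y_n,z_n))$ has a further subsequence converging in $Y^2$. By \ref{S2}, its limit is off the diagonal. By \ref{S1} and \eqref{eq:separate}, all these limits define the same pair. Hence $(b_n)$ converges.
\end{proof}

\begin{lemma}\label{lem:triangle-test}
Let $b_0,b_1,b_2\in[Y]^2$ be distinct. Assume that $\abs{\delta(b_1)-\delta(b_2)}<1$ for every test pseudometric $\delta$ with $\delta(b_0)=0$. Then $\{b_0,b_1,b_2\}$ is a triangle.
\end{lemma}

\begin{proof}
Let $\pi$ be the quotient map of the finite set $b_0\cup b_1\cup b_2$ that identifies the two points of $b_0$. Then $\pi(b_1)$ and $\pi(b_2)$ are two-point sets. If they differ, some $\{0,1\}$-valued function on the quotient is nonconstant on the first and constant on the second. Composing it with $\pi$ and extending to $Y$ contradicts the assumption. Hence $\pi(b_1)=\pi(b_2)$. As $b_1\ne b_2$, we have $b_1=\{y,w\}$ and $b_2=\{y',w\}$ with $b_0=\{y,y'\}$.
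\end{proof}

A homeomorphism $\theta\colon X\to Y$ induces an isometry $\theta_*\colon\Met(X)\to\Met(Y)$ by
\[
(\theta_*p)(\theta(x),\theta(x'))=p(x,x').
\]
The same formula defines $\theta_*$ as a linear map on all functions on $X^2$.

\begin{lemma}\label{lem:unique}
Let $\theta,\theta'\colon X\to Y$ be homeomorphisms. If $\theta_*p-\theta'_*p$ is independent of $p$ on some ball $\B(d,s)$, then $\theta_*=\theta'_*$. In that case $\theta=\theta'$ unless $\card(X)=2$.
\end{lemma}

\begin{proof}
Comparing $p=d$ with $p=d+s\delta$, we get $\theta_*\delta=\theta'_*\delta$ for every test pseudometric $\delta$. By \eqref{eq:separate}, $\theta$ and $\theta'$ induce the same map on pairs. If $\card(X)\ge3$, every singleton is the intersection of two pairs.
\end{proof}

\subsection{Peak functions}

We first record how to decrease the distance between two given points.

\begin{lemma}[Shortcuts]\label{lem:shortcut}
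Let $d\in\CPM(X)$, $a\in[X]^2$ and $0\le t\le d(a)$. Then
\[
d'(z,z')=\min\{d(z,z'),\ d(a)-t+\widehat d(\{z,z'\},a)\}
\]
is a continuous pseudometric with $d-t\le d'\le d$ and $d'(a)=d(a)-t$.
\end{lemma}

\begin{proof}
Give the edges of the complete graph on $X$ the lengths prescribed by $d$, except that $a$ has length $d(a)-t$. A simple path uses $a$ at most once, so $d'$ is the shortest-path pseudometric. The remaining assertions follow from the formula and from $d(z,z')\le d(a)+\widehat d(\{z,z'\},a)$.
\end{proof}

\begin{lemma}[Peaks]\label{lem:peak}
Let $d\in\CPM(X)$, $a\in[X]^2$, $\sigma\in\{1,-1\}$ and $t>0$. If $\sigma=-1$, assume that $t\le d(a)$. Then there is a sequence $(h_n)$ in $K(d,t)$ with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $\sigma h_n(a)=t$, and $\sigma h_n\ge-t/2$ everywhere.
\item\label{P2} For each neighborhood $N$ of $a$ in $[X]^2$, we have $\sigma h_n\le t/2$ outside $N$ for all large $n$.
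\item\label{P3} $\limsup_n\norm{h_n-f}\le t-\sigma f(a)$ for every $f\in K(d,t/4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=\{x,x'\}$ and choose $\rho\in\Met(X)$ with $\rho\ge d$. It suffices to define $h_n$ for $n\ge\max\{2/\rho(a),2/t\}$.

Assume that $\sigma=1$. Define $\varphi_n\colon X\to[0,1]$ by
\[
2\varphi_n(z)=1+\max\{0,1-n\rho(z,x)\}-\max\{0,1-n\rho(z,x')\},
\]
and put $h_n(z,z')=t\abs{\varphi_n(z)-\varphi_n(z')}$. Then \ref{P1} holds. If $h_n(b)>t/2$, then $\varphi_n>1/2$ at one point of $b$ and $\varphi_n<1/2$ at the other. Hence $\widehat\rho(b,a)<2/n$, which proves \ref{P2}.

Assume that $\sigma=-1$. Take $d'$ from Lemma~\ref{lem:shortcut}. The same lemma shows that $\rho'(b)=\min\{\rho(b),\widehat\rho(b,a)\}$ defines a continuous pseudometric with $\rho'(a)=0$. Put
\[
h_n=d'-d+\frac t2\min\{1,n\rho'\}.
\]
Then $d+h_n\in\CPM(X)$, $-t\le h_n\le t/2$ and $h_n(a)=-t$. If $h_n(b)<-t/2$, then $\rho'(b)<1/n$ and $\rho(b)\ge d(b)>t/2\ge1/n$. Hence $\widehat\rho(b,a)<1/n$, which proves \ref{P2}.

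Finally, let $\sigma$ be either sign, let $f\in K(d,t/4)$, and let $N$ be a neighborhood of $a$. We have $\sigma(f-h_n)\le3t/4$ everywhere. For large $n$, we have $\sigma(h_n-f)\le3t/4$ outside $N$. On $N$, we have $\sigma(h_n-f)\le t-\inf_N\sigma f$. Since $3t/4\le t-\sigma f(a)$ and $f$ is continuous, \ref{P3} follows by shrinking $N$.
\end{proof}

\section{Local Results}\label{sec:local}

In this section we start from an approximate isometry between two balls. We construct a homeomorphism $[X]^2\to[Y]^2$, and from it a homeomorphism $X\to Y$. The following notion is symmetric in $X$ and $Y$ and covers all our applications.

\begin{definition}
Let $d\in\CPM(X)$, $e\in\CPM(Y)$, $r>0$ and $\eps\ge0$. An \emph{$(r,\eps)$-approximation} between $d$ and $e$ is a relation $\cR\subseteq K(d)\times K(e)$ such that $(0,0)\in\cR$, $\dis\cR\le\eps$, and the two projections of $\cR$ contain $K(d,r)$ and $K(e,r)$, respectively.
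\end{definition}

In Subsections~\ref{sub:pairs} and~\ref{sub:points}, we fix such an $\cR$ and assume that $\eps\le r/50$. Put
\[
s=r/5,\qquad\cR_0=\{(f,g)\in\cR\mid\min\{\norm f,\norm g\}\le s\}.
\]
Then $\eps\le s/10$. Every $(f,g)\in\cR$ satisfies $\abs{\norm f-\norm g}\le\eps$. Consequently,
\begin{equation}\label{eq:small}
\max\{\norm f,\norm g\}\le\frac{11r}{50}<\frac14\cdot\frac{9r}{10}\qquad\text{for }(f,g)\in\cR_0.
\end{equation}

\subsection{Recovering pairs}\label{sub:pairs}

A sequence of peaks in $X$ yields a one-sided estimate along a sequence of pairs in $Y$.

\begin{lemma}\label{lem:transfer}
Let $a\in[X]^2$, $\sigma\in\{1,-1\}$ and $9r/10\le t\le r$. If $\sigma=-1$, assume that $t\le d(a)$. Then there are $b_n\in[Y]^2$ and $\tau_n\in\{1,-1\}$ such that
\[
\liminf_n\tau_ng(b_n)\ge\sigma f(a)-2\eps\qquad\text{for all }(f,g)\in\cR_0,
\]
and such that $e(b_n)\ge t-r/10$ whenever $\tau_n=-1$.
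\end{lemma}

\begin{proof}
Take $(h_n)$ from Lemma~\ref{lem:peak}, and choose $k_n$ with $(h_n,k_n)\in\cR$. Since $\norm{k_n}\ge t-\eps$, there are $b_n$ and $\tau_n$ with
\[
\tau_nk_n(b_n)\ge t-\eps-\frac{r}{50n}>0.
\]
If $\tau_n=-1$, then $e+k_n\ge0$ gives $e(b_n)\ge-k_n(b_n)\ge t-r/10$. For $(f,g)\in\cR_0$, we have
\[
\tau_ng(b_n)\ge\tau_nk_n(b_n)-\norm{k_n-g}\ge t-2\eps-\frac r{50n}-\norm{h_n-f}.
\]
By \eqref{eq:small}, we can apply \ref{P3} to $f$, and the lemma follows.
\end{proof}

We say that $a\in[X]^2$ and $b\in[Y]^2$ are \emph{linked} if
\[
\bigl|\abs{g(b)}-\abs{f(a)}\bigr|\le2\eps\qquad\text{for all }(f,g)\in\cR_0.
\]

\begin{proposition}\label{prop:pairs}
Each $a\in[X]^2$ is linked to exactly one pair $\psi(a)$, and $\psi\colon[X]^2\to[Y]^2$ is a homeomorphism. Moreover, there are signs $\sigma(a)\in\{1,-1\}$ such that
\begin{equation}\label{eq:pairs}
\abs{g(\psi(a))-\sigma(a)f(a)}\le2\eps\qquad\text{for all }a\in[X]^2\text{ and }(f,g)\in\cR_0.
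\end{equation}
\end{proposition}

\begin{proof}
Fix $a\in[X]^2$. For every test pseudometric $\delta$ on $Y$, the function $g=s\delta$ occurs in a member of $\cR_0$. Since $4\eps<s$, \eqref{eq:separate} shows that $a$ is linked to at most one pair.

We claim that every sequence $(b_n)$ satisfying
\begin{equation}\label{eq:asymptotic}
\limsup_n\bigl|\abs{g(b_n)}-\abs{f(a)}\bigr|\le2\eps\qquad\text{for all }(f,g)\in\cR_0
\end{equation}
converges to a pair linked to $a$. Taking $g=s\delta$ gives \ref{S1}. Taking $f\in K(d,s)$ with $f(a)=s$ gives a function $g$ with $\liminf_n\abs{g(b_n)}\ge s-2\eps>0$, which is \ref{S2}. By Lemma~\ref{lem:converge}, the sequence converges. Its limit is linked to $a$ because each $g$ is continuous. This proves the claim.

We now construct such a sequence. Lemma~\ref{lem:transfer}, with $\sigma=1$ and $t=r$, gives $b_n$ and $\tau_n$ such that
\begin{equation}\label{eq:forth}
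\liminf_n\tau_ng(b_n)\ge f(a)-2\eps\qquad\text{for all }(f,g)\in\cR_0.
\end{equation}
If $\tau_n=-1$, then $e(b_n)\ge9r/10$. For each $n$, we can therefore apply the same lemma to the inverse relation, the pair $b_n$, the sign $\tau_n$ and $t=9r/10$. We obtain $a_{n,m}\in[X]^2$ and signs $\sigma_{n,m}$ such that
\begin{equation}\label{eq:back}
\liminf_m\sigma_{n,m}f(a_{n,m})\ge\tau_ng(b_n)-2\eps\qquad\text{for all }(f,g)\in\cR_0.
\end{equation}

Let $N$ be a neighborhood of $a$. By Lemma~\ref{lem:peak}, there is $h\in K(d,s)$ with $h(a)=s$, with $h\ge-s/2$ everywhere, and with $h\le s/2$ outside $N$. Apply \eqref{eq:forth} and \eqref{eq:back} to a member $(h,k)$ of $\cR_0$. As $s-4\eps>s/2$, there is $n_0$ such that
\[
\liminf_m\sigma_{n,m}h(a_{n,m})>s/2\qquad\text{for all }n\ge n_0.
\]
For each $n\ge n_0$, this forces $\sigma_{n,m}=1$ and $a_{n,m}\in N$ for all large $m$. Thus \eqref{eq:back} yields
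\[
\tau_ng(b_n)\le\sup_Nf+2\eps\qquad\text{for all }n\ge n_0\text{ and }(f,g)\in\cR_0.
\]
Shrinking $N$ and using \eqref{eq:forth}, we conclude that
\[
\limsup_n\abs{\tau_ng(b_n)-f(a)}\le2\eps\qquad\text{for all }(f,g)\in\cR_0.
\]
In particular, \eqref{eq:asymptotic} holds, so $(b_n)$ converges to a pair $\psi(a)$ linked to $a$. Any sign $\sigma(a)$ that occurs infinitely often among the $\tau_n$ satisfies \eqref{eq:pairs}.

By symmetry, each pair in $Y$ is linked to exactly one pair in $X$. Hence $\psi$ is bijective. If $a_n\to a$, then the sequence $(\psi(a_n))$ satisfies \eqref{eq:asymptotic}, so it converges to $\psi(a)$. Thus $\psi$ is continuous, and by symmetry so is $\psi^{-1}$.
\end{proof}

\subsection{Recovering points}\label{sub:points}

We next show that $\psi$ preserves enough triangles to determine $X$.

\begin{lemma}\label{lem:triangles}
If $\{a_0,a_1,a_2\}$ is a triangle in $[X]^2$ and $d(a_0)<s/5$, then its image under $\psi$ is a triangle.
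\end{lemma}

\begin{proof}
Put $b_i=\psi(a_i)$. Let $\delta$ be a test pseudometric with $\delta(b_0)=0$, and choose $f$ with $(f,s\delta)\in\cR_0$. Then $\abs{f(a_0)}\le2\eps$. The triangle inequalities for $d+f$ and $d$ give
\[
\abs{f(a_1)-f(a_2)}\le f(a_0)+2d(a_0).
\]
Therefore
\[
s\abs{\delta(b_1)-\delta(b_2)}\le\abs{f(a_1)-f(a_2)}+4\eps\le6\eps+2d(a_0)<s,
\]
and Lemma~\ref{lem:triangle-test} applies.
\end{proof}

\begin{lemma}\label{lem:star}
Let $x$ be a nonisolated point of $X$. Then there is a homeomorphism $\theta\colon X\to Y$ such that $\psi(\{x,z\})=\{\theta(x),\theta(z)\}$ for all $z\ne x$.
\end{lemma}

\begin{proof}
The set $W=\{w\in X\setminus\{x\}\mid d(x,w)<s/5\}$ is infinite. By Lemma~\ref{lem:triangles}, $\psi(\{x,w\})$ meets $\psi(\{x,z\})$ whenever $w\in W$ and $z\ne x$. Hence the infinitely many pairs $\psi(\{x,w\})$ with $w\in W$ have a common point $y$. A pair that misses $y$ meets at most two of them. Thus $y\in\psi(\{x,z\})$ for every $z\ne x$. Define $\theta$ by
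\[
\theta(x)=y,\qquad\psi(\{x,z\})=\{y,\theta(z)\}\quad\text{for }z\ne x.
\]

Since $\psi$ is continuous, $\theta$ is continuous on $X\setminus\{x\}$. Let $w_n\to x$ with $w_n\ne x$, and fix $z\ne x$. For large $n$, we have $w_n\in W\setminus\{z\}$, and Lemma~\ref{lem:triangles} gives
\[
\psi(\{w_n,z\})=\{\theta(w_n),\theta(z)\}.
\]
These pairs converge to $\psi(\{x,z\})=\{y,\theta(z)\}$, so $\theta(w_n)\to y$. Hence $\theta$ is continuous at $x$. As $\theta(w_n)\ne y$, the point $y$ is nonisolated.

We can now repeat the argument with $\psi^{-1}$ and $y$. We obtain a continuous map $\theta'\colon Y\to X$ such that $\psi^{-1}(\{y,v\})=\{\theta'(y),\theta'(v)\}$ for all $v\ne y$. Then $\theta'(y)\in\{x,z\}$ for every $z\ne x$, so $\theta'(y)=x$. The defining formulas now show that $\theta'=\theta^{-1}$.
\end{proof}

\begin{theorem}\label{thm:approx}
If there is an $(r,r/50)$-approximation between a member of $\CPM(X)$ and a member of $\CPM(Y)$ for some $r>0$, then $X$ and $Y$ are homeomorphic.
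\end{theorem}

\begin{proof}
If one of the spaces has a nonisolated point, apply Lemma~\ref{lem:star} to the approximation or to its inverse. Otherwise both spaces are discrete. Proposition~\ref{prop:pairs} gives $\card([X]^2)=\card([Y]^2)$, and hence $\card(X)=\card(Y)$.
\end{proof}

\subsection{Balls and open subsets}

We now prove the main theorem. A correspondence between two balls need not match their centers, so we first choose new base points.

\begin{theorem}\label{thm:gap}
Let $X$ and $Y$ be metrizable spaces, let $d\in\Met(X)$ and $e\in\Met(Y)$, and let $R>0$. If
\[
\GH\bigl(\B(d,R),\B(e,R)\bigr)\le R/250,
\]
then $X$ and $Y$ are homeomorphic.
\end{theorem}

\begin{proof}
Put $\eps=R/120$. By Lemma~\ref{lem:dense}, there is a correspondence $\cC$ between $d+K(d,R)$ and $e+K(e,R)$ with $\dis\cC\le\eps$. Choose $p_0$ with $(p_0,e)\in\cC$. Put $d_1=(d+p_0)/2$, and choose $e_1$ with $(d_1,e_1)\in\cC$. Then
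\[
\norm{d_1-d}\le R/2,\qquad\norm{e_1-e}\le\norm{d_1-p_0}+\eps\le R/2+\eps.
\]
Thus $\{(p-d_1,q-e_1)\mid(p,q)\in\cC\}$ is an $(r,\eps)$-approximation between $d_1$ and $e_1$, where $r=R/2-\eps=59\eps$. Theorem~\ref{thm:approx} applies.
\end{proof}

\begin{corollary}\label{cor:open}
Let $1\le\lambda\le1.009$. If there is a $\lambda$-bi-Lipschitz bijection $T$ from a nonempty open subset $U$ of $\Met(X)$ onto an open subset $V$ of $\Met(Y)$, then $X$ and $Y$ are homeomorphic.
\end{corollary}

\begin{proof}
Take $d\in U$, put $e=T(d)$, and choose $r>0$ with $\B(d,2r)\subseteq U$ and $\B(e,2r)\subseteq V$. Let $\cR$ be the closure in $K(d)\times K(e)$ of
\[
\{(p-d,T(p)-e)\mid p\in\B(d,\lambda r)\}.
\]
We have $T^{-1}(\B(e,r))\subseteq\B(d,\lambda r)$, and both $T$ and $T^{-1}$ preserve Cauchy sequences. By Lemma~\ref{lem:dense} and completeness, the projections of $\cR$ contain $K(d,r)$ and $K(e,r)$. Moreover, $\dis\cR\le2\lambda(\lambda-1)r\le r/50$. Theorem~\ref{thm:approx} applies.
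\end{proof}

\subsection{Local isometries and connectedness}

An isometry between open subsets determines the topological type of $X$. Whether it must itself come from a homeomorphism depends only on connectedness.

\begin{theorem}\label{thm:connected}
For a metrizable space $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} $X$ is connected.
\item\label{L2} For every metrizable $Y$, every isometry $T$ from a nonempty connected open subset $U$ of $\Met(X)$ onto an open subset of $\Met(Y)$ equals $\theta_*|_U$ for some homeomorphism $\theta\colon X\to Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{\ref{L1} $\Longrightarrow$ \ref{L2}:}
If $X$ is a singleton, so is $Y$ by Corollary~\ref{cor:open}. We may therefore assume that $X$ has no isolated points. Fix $d\in U$ and put $e=T(d)$. The proof of Corollary~\ref{cor:open}, with $\lambda=1$, gives an $(r,0)$-approximation $\cR$. Take $s$, $\cR_0$, $\psi$ and $\sigma$ as above, with $\eps=0$. Then $g(\psi(a))=\sigma(a)f(a)$ for all $(f,g)\in\cR_0$.

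For each $x\in X$, let $\theta_x$ be the homeomorphism from Lemma~\ref{lem:star}, and put $\theta(x)=\theta_x(x)$. Then $\psi(\St(x))=\St(\theta(x))$, so $\theta$ is injective. Hence $\psi(\{x,z\})=\{\theta(x),\theta(z)\}$ for all pairs. It follows that $\theta=\theta_x$ for every $x$, so $\theta$ is a homeomorphism.

Given $a$, choose $(f,g)\in\cR_0$ with $f(a)\ne0$. Then $\sigma=(g\circ\psi)/f$ near $a$, so $\sigma$ is locally constant. If $d(a)<s$, choose instead $(f,g)\in\cR_0$ with $g(\psi(a))=s$. Since $f(a)\ge-d(a)>-s$, we get $\sigma(a)=1$. Thus, for each $x$, the function $z\mapsto\sigma(\{x,z\})$, extended by $1$ at $x$, is locally constant on $X$. By connectedness, $\sigma\equiv1$.

Put $c(x,z)=e(\theta(x),\theta(z))-d(x,z)$. We have shown that
\begin{equation}\label{eq:translation}
q(\theta(x),\theta(z))=p(x,z)+c(x,z)\qquad\text{whenever }(p-d,q-e)\in\cR_0.
\end{equation}
Fix $x$, and let $x'\ne x$ be so close to $x$ that $a=\{x,x'\}$ satisfies $d(a)\le s$ and $e(\psi(a))\le s$. By Lemma~\ref{lem:shortcut}, \eqref{eq:translation} applies to some $(p,q)$ with $p(a)=0$, and also to some $(p,q)$ with $q(\psi(a))=0$. The first choice gives $c(a)\ge0$ and the second gives $c(a)\le0$. For the first choice we therefore have $p(a)=q(\psi(a))=0$. The triangle inequality and \eqref{eq:translation} now give $c(x,z)=c(x',z)$ for all $z$. Hence $c(\cdot,z)$ is locally constant. It vanishes at $z$, so $c\equiv0$.

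Thus $T=\theta_*$ on $\B(d,s)$. By Lemma~\ref{lem:unique}, $\theta$ is a locally constant function of $d\in U$. Since $U$ is connected, \ref{L2} follows.

\medskip
\noindent\textbf{\ref{L2} $\Longrightarrow$ \ref{L1}:}
Suppose that $A$ is a nonempty proper clopen subset of $X$. Let $\delta$ be the test pseudometric given by its indicator function. Fix $d\in\Met(X)$, and let $U$ and $V$ be the open balls of radius $1$ in $\Met(X)$ with centers $d+2\delta$ and $d+3\delta$. The set $U$ is convex, and $T(p)=p+\delta$ maps it into $V$ and preserves distances.

Let $q\in V$. We show that $q-\delta\in\Met(X)$. On pairs separated by $A$, we have $q>2$. Hence $\min\{q-\delta,1\}=\min\{q,1\}$, and only the triangle inequality needs to be checked. Replacing $q$ by $q-\delta$ changes $q(x,y)+q(y,z)-q(x,z)$ only if $A$ separates $y$ from both $x$ and $z$. In that case this quantity is greater than $3$ and decreases by $2$. Thus $T$ maps $U$ onto $V$.

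If $T=\theta_*|_U$, then Lemma~\ref{lem:unique}, with $\theta'$ the identity, shows that $\theta_*$ is the identity. This contradicts $\delta\ne0$.
\end{proof}

\section{Global Results}\label{sec:global}

For maps between whole components, we can use Section~\ref{sec:local} with arbitrarily large $r$. This removes the signs and the translations without any connectedness assumption. We then turn to maps with multiplicative errors.

\subsection{Isometries between components}

We prove the stable form of the Banach--Stone theorem first.

\begin{theorem}\label{thm:global}
Let $\fC$ and $\fD$ be components of $\Met(X)$ and $\Met(Y)$, and let $\cC$ be a correspondence between them with $\dis\cC\le\eps<\infty$. Then there is a homeomorphism $\theta\colon X\to Y$ such that $\theta_*(\fC)=\fD$ and
\[
\norm{q-\theta_*p}\le2\eps\qquad\text{for all }(p,q)\in\cC.
\]
\end{theorem}

\begin{proof}
Fix $(d,e)\in\cC$ and $\eta>0$, and put $\eps'=\eps+4\eta$. Let $\cC'$ consist of all $(p,q)\in\fP(d)\times\fP(e)$ such that $\norm{p-p'}\le\eta$ and $\norm{q-q'}\le\eta$ for some $(p',q')\in\cC$. By Lemma~\ref{lem:dense}, $\cC'$ is a correspondence between $\fP(d)$ and $\fP(e)$. Hence
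\[
\cR=\{(p-d,q-e)\mid(p,q)\in\cC'\}
\]
is an $(r,\eps')$-approximation for every $r>0$. Apply Proposition~\ref{prop:pairs} for $r\ge50\eps'$. The set $\cR_0$ grows with $r$, so uniqueness of linked pairs shows that $\psi$ does not depend on $r$.

Fix $a\in[X]^2$, and let $r$ be so large that $s>e(\psi(a))+2\eps'$. Choose $(f,g)\in\cR_0$ with $f(a)=s$. Since $g(\psi(a))\ge-e(\psi(a))$, \eqref{eq:pairs} forces $\sigma(a)=1$. Letting $r\to\infty$, we obtain
\begin{equation}\label{eq:global}
\bigl|q(\psi(a))-p(a)-\bigl(e(\psi(a))-d(a)\bigr)\bigr|\le2\eps'\qquad\text{for all }(p,q)\in\cC'.
\end{equation}
By Lemma~\ref{lem:shortcut}, $\cC'$ has a member with $p(a)=0$ and a member with $q(\psi(a))=0$. Substituting them into \eqref{eq:global} gives
\begin{equation}\label{eq:base}
\abs{e(\psi(a))-d(a)}\le2\eps'.
\end{equation}

By \eqref{eq:global}, the pair $b=\psi(a)$ has the property that $q(b)-p(a)$ is bounded on $\cC$. At most one pair has this property, because \eqref{eq:separate} shows that $q(b)-q(b')$ is unbounded on $\fD$ whenever $b\ne b'$. Thus $\psi$ depends neither on $(d,e)$ nor on $\eta$. Letting $\eta\to0$ in \eqref{eq:base}, we get
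\begin{equation}\label{eq:final}
\abs{e(\psi(a))-d(a)}\le2\eps\qquad\text{for all }(d,e)\in\cC\text{ and }a\in[X]^2.
\end{equation}

It remains to show that $\psi$ is induced by a homeomorphism. Since $\psi$ is bijective, $\card(X)=\card(Y)$. If this cardinality is at most $2$, any bijection $X\to Y$ induces $\psi$. Assume that it is at least $3$. Lemma~\ref{lem:triangles}, applied with large $r$, shows that $\psi$ and $\psi^{-1}$ preserve all triangles. We finish with the classical argument for line graphs (compare \cite{Wh} and \cite[Section~4]{KoIso}).

Any two members of $\St(x)$ lie in a common triangle, while $\St(x)$ contains no triangle. The same is true of $\psi(\St(x))$. Hence the members of $\psi(\St(x))$ have exactly one common point $\theta(x)$. Define $\theta'\colon Y\to X$ from $\psi^{-1}$ in the same way. Then $\St(x)\subseteq\St(\theta'(\theta(x)))$, so $\theta'\circ\theta$ is the identity. By symmetry, so is $\theta\circ\theta'$. Thus $\theta$ is bijective and $\psi(\{x,z\})=\{\theta(x),\theta(z)\}$.

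If $x_n\to x$ and $z\ne x$, then $\{\theta(x_n),\theta(z)\}\to\{\theta(x),\theta(z)\}$, and hence $\theta(x_n)\to\theta(x)$. The same argument applies to $\theta'$, so $\theta$ is a homeomorphism. Now \eqref{eq:final} is the required estimate. It also shows that the component $\theta_*(\fC)$ is $\fD$.
\end{proof}

\begin{corollary}\label{cor:BS}
Let $X$ and $Y$ be metrizable spaces, and let $d\in\Met(X)$ and $e\in\Met(Y)$.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{I1} Every isometry $\fC(d)\to\fC(e)$ is the restriction of $\theta_*$ for a homeomorphism $\theta\colon X\to Y$. The homeomorphism is unique unless $\card(X)=2$.
\item\label{I2} If $\GH(\fC(d),\fC(e))<\infty$, then $\fC(d)$ and $\fC(e)$ are isometric. This happens exactly when some homeomorphism $\theta\colon X\to Y$ satisfies
\[
\sup_{x,x'\in X}\abs{e(\theta(x),\theta(x'))-d(x,x')}<\infty.
\]
\item\label{I3} If $\card(X)\ne2$, then $\theta\mapsto\theta_*$ is an isomorphism from the homeomorphism group of $X$ onto the isometry group of $\BMet(X)$.
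\end{enumerate}
\end{corollary}

\begin{proof}
For \ref{I1}, apply Theorem~\ref{thm:global} with $\eps=0$ to the graph of the isometry, and use Lemma~\ref{lem:unique}. The displayed condition in \ref{I2} means that $\theta_*(\fC(d))=\fC(e)$, so \ref{I2} also follows from Theorem~\ref{thm:global}. Assertion \ref{I3} follows from \ref{I1}, since every $\theta_*$ preserves boundedness.
\end{proof}

An isometry $\Met(X)\to\Met(Y)$ maps components onto components, so \ref{I1} describes it on each component. We collect the resulting characterizations.

\begin{corollary}
For metrizable spaces $X$ and $Y$, the following are equivalent.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $X$ and $Y$ are homeomorphic.
\item\label{C2} $\Met(X)$ and $\Met(Y)$ are isometric.
\item\label{C3} $\BMet(X)$ and $\BMet(Y)$ are isometric.
\item\label{C4} Some nonempty open subsets of $\Met(X)$ and $\Met(Y)$ are isometric.
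\item\label{C5} Some components of $\Met(X)$ and $\Met(Y)$ are at finite Gromov--Hausdorff distance.
\end{enumerate}
\end{corollary}

\begin{proof}
The maps $\theta_*$ show that \ref{C1} implies the other conditions. Each of \ref{C2} and \ref{C3} implies \ref{C4}. Conditions \ref{C4} and \ref{C5} imply \ref{C1} by Corollaries~\ref{cor:open} and~\ref{cor:BS}, respectively.
\end{proof}

\subsection{Quasi-isometries with small constants}

Let $\lambda\ge1$. A map $T\colon\fC\to\fD$ between components is a \emph{$\lambda$-quasi-isometry} if there is $C\ge0$ such that every point of $\fD$ is within distance $C$ of a point of $T(\fC)$ and
\[
\lambda^{-1}\norm{p-p'}-C\le\norm{T(p)-T(p')}\le\lambda\norm{p-p'}+C\qquad\text{for all }p,p'\in\fC.
\]

\begin{theorem}\label{thm:qi}
Let $1\le\lambda\le1.009$. If there is a $\lambda$-quasi-isometry from a component of $\Met(X)$ to a component of $\Met(Y)$, then $X$ and $Y$ are homeomorphic.
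\end{theorem}

\begin{proof}
Let $T$ and $C$ be as above. Fix $d\in\fC$ and put $e=T(d)$. For $r>0$, put $L=\lambda(r+2C+1)$. Let $\cR$ consist of all $(p-d,q-e)\in K(d)\times K(e)$ for which some $p'\in\B(d,L)$ satisfies
\[
\norm{p-p'}\le1,\qquad\norm{q-T(p')}\le C+1.
\]
Then $(0,0)\in\cR$, and the first projection of $\cR$ contains $K(d,r)$ by Lemma~\ref{lem:dense}. If $q-e\in K(e,r)$, the same lemma gives $p'\in\fC$ with $\norm{q-T(p')}\le C+1$. Then $\norm{p'-d}\le L$, so the second projection contains $K(e,r)$. Finally,
\[
\dis\cR\le2(\lambda-1)L+3C+4.
\]
Since $2\lambda(\lambda-1)<1/50$, this is at most $r/50$ for large $r$. Theorem~\ref{thm:approx} applies.
\end{proof}

\subsection{Failure of rigidity for large constants}

We finally show that Theorem~\ref{thm:qi} is false for large $\lambda$. For compact $X$, let $E(X)$ be the Banach space of continuous symmetric functions on $X^2$ that vanish on the diagonal. Let $c_0^+$ be the cone of nonnegative sequences in $c_0$. Products carry the maximum metric.

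\begin{theorem}\label{thm:product}
Let $X$ be an infinite zero-dimensional compact metrizable space. Then $\CPM(X)$ is bi-Lipschitz equivalent to $E(X)\times c_0^+$.
\end{theorem}

\begin{proof}
Embed $X$ in the Cantor space of infinite binary sequences. For $x\ne y$, let $x\wedge y$ be their longest common initial word. The set $\Gamma$ of all these words is countably infinite. For $v\in\Gamma$, let $A_v$ be the set of pairs $\{x,y\}$ with $x\wedge y=v$, and choose $a_v\in A_v$. Define linear maps $J\colon c_0(\Gamma)\to E(X)$ and $Q\colon E(X)\to c_0(\Gamma)$ by
\[
(J\alpha)(a)=\alpha(v)\quad\text{for }a\in A_v,\qquad(Qf)(v)=f(a_v).
\]
The function $J\alpha$ is locally constant off the diagonal and tends to $0$ at the diagonal, and $Qf\in c_0(\Gamma)$ by uniform continuity. Both maps have norm at most $1$, and $QJ$ is the identity. Hence $E(X)=E_0\oplus J(c_0(\Gamma))$, where $E_0=\ker Q$.

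We now assign each inequality defining $\CPM(X)$ to a word. Let $(x,y,z)$ be a triple of distinct points. Two of the words $x\wedge y$, $y\wedge z$ and $x\wedge z$ coincide, and the third properly extends them. Let $v$ be a longest word among $x\wedge y$ and $y\wedge z$. Put $m=2$ if these two words are equal and $m=1$ otherwise. Assign to $v$ the functional
\[
L(f)=\frac{f(x,y)+f(y,z)-f(x,z)}{m}.
\]
If $m=1$, then $L(J\alpha)=\alpha(v)$. If $m=2$, then $L(J\alpha)=\alpha(v)-\alpha(x\wedge z)/2$. Let $\mathcal L_v$ consist of the functionals assigned to $v$ and the evaluations at the pairs in $A_v$. Every $L\in\mathcal L_v$ satisfies
\begin{equation}\label{eq:dominant}
\abs{L(f)}\le3\norm f,\qquad\abs{L(J\alpha)-\alpha(v)}\le\tfrac12\norm\alpha.
\end{equation}

In a triple assigned to $v$, the point $y$ shares the initial word $v$ with $x$ or with $z$. For fixed $f\in E(X)$, uniform continuity therefore shows that $\sup_{L\in\mathcal L_v}\abs{L(f)}\to0$ as the length of $v$ tends to infinity. Thus
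\[
G(f)(v)=\inf_{L\in\mathcal L_v}L(f)
\]
defines a $3$-Lipschitz map $G\colon E(X)\to c_0(\Gamma)$. By construction, $f\in\CPM(X)$ if and only if $G(f)\ge0$.

Define a Lipschitz map $H\colon E(X)\to E_0\times c_0(\Gamma)$ by
\[
H(g+J\alpha)=(g,G(g+J\alpha))\qquad\text{for }g\in E_0\text{ and }\alpha\in c_0(\Gamma).
\]
By \eqref{eq:dominant}, the map $F_g(\alpha)=G(g+J\alpha)-\alpha$ is $\frac12$-Lipschitz in $\alpha$ and $3$-Lipschitz in $g$. For each $(g,\beta)$, the equation $\alpha=\beta-F_g(\alpha)$ has a unique solution by the contraction principle. Hence $H$ is bijective. The solutions for $(g,\beta)$ and $(g',\beta')$ satisfy
\[
\norm{\alpha-\alpha'}\le2\norm{\beta-\beta'}+6\norm{g-g'},
\]
so $H^{-1}$ is Lipschitz. Therefore $\CPM(X)$ is bi-Lipschitz equivalent to $E_0\times c_0^+$.

The cone $c_0^+$ is isometric to $c_0^+\times c_0^+$, and $(\alpha,\beta)\mapsto(\alpha-\beta,\min\{\alpha,\beta\})$ is a bi-Lipschitz bijection from this product onto $c_0\times c_0^+$. Since $E_0\times c_0$ is isomorphic to $E(X)$, the theorem follows.
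\end{proof}

\begin{corollary}\label{cor:milutin}
Let $X$ and $Y$ be uncountable zero-dimensional compact metrizable spaces. Then $\CPM(X)$ and $\CPM(Y)$ are bi-Lipschitz equivalent. Consequently, there is a $\lambda$-quasi-isometry $\Met(X)\to\Met(Y)$ for some $\lambda$.
\end{corollary}

\begin{proof}
Let $Z$ be obtained from $X^2$ by identifying $(x,y)$ with $(y,x)$ and collapsing the diagonal to a point. Then $Z$ is an uncountable compact metrizable space, and $E(X)$ is a closed hyperplane of $C(Z)$. Milutin's theorem \cite[Theorem~4.4.8]{AK} states that $C(Z)$ is isomorphic to $C([0,1])$ for every such $Z$. All closed hyperplanes of a Banach space are isomorphic, so $E(X)$ and $E(Y)$ are isomorphic. Theorem~\ref{thm:product} gives the first assertion. The second follows from it and Lemma~\ref{lem:dense}.
\end{proof}

For example, the Cantor set and the Cantor set with one isolated point added have quasi-isometric spaces of metrics. By Theorem~\ref{thm:gap}, any two balls of equal radius $R$ in these two spaces are nevertheless at Gromov--Hausdorff distance greater than $R/250$.

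\end{document}
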